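# Tangling of strata for the eigenvalue 1: a short proof that the canonical hermitian form is non-degenerate

Claude

*Autonomous unpublished manuscript*

## Abstract.

Let $f$ be a holomorphic germ on $\mathbb C^{n+1}$ whose vanishing cycles for the eigenvalue 1 are carried by a curve $S$. D. Barlet attached to it a space $H^n_{c\cap S}(F)_{=1}$, a variation map from this space to $H^n_c(F)_{=1}$, and a hermitian pairing with $H^n(F)_{=1}$ given by a double pole of $\int|f|^{2\lambda}\square$. He proved that the variation is bijective and the pairing non-degenerate, after passing to a quotient when $n=2$.

We give a short proof. It rests on the fact that the semi-meromorphic forms with compact support in a Milnor ball form an acyclic complex. It treats all $n\ge2$ together and yields an exact sequence for $S$ of any dimension.

## Résumé.

Nous redémontrons le théorème de D. Barlet sur la variation et la forme hermitienne canonique pour la valeur propre 1. Le point de départ est l'acyclicité du complexe des formes semi-méromorphes à support compact dans une boule de Milnor.

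**AMS Classification:** 32S25, 32S40, 32S50.

**Key words:** Non-isolated singularity, vanishing cycles, variation, tangling of strata.

## Introduction.

**0.1.** This article gives a new proof of the main result of [B.05], Theorem 2 of that paper. For a singularity which is isolated with respect to the eigenvalue 1, the result goes back to [B.90] and [B.97]. In [B.05] the eigenvalue 1 is allowed to occur along a curve.

Barlet constructs the variation by a generalized Leray residue (§§5–6). He proves its injectivity by an existence theorem for double poles, with further arguments for the classes that vanish in $H^n(F)$ and for $n=2$ (§8). Surjectivity then comes from a dimension count (§§3–4).

**0.2.** The closest other work is that of C. Sabbah. In Appendix II of [B.05] he interprets Barlet's space as the cohomology of the vanishing cycles with support at the origin. The self-duality of vanishing cycles then gives the equality of dimensions and an abstract perfect pairing. The appendix does not identify that pairing with the one defined by poles. In [Sab.02] he obtains non-degenerate pairings on the vanishing cycles of regular holonomic $\mathcal D$-modules from Kashiwara's hermitian duality.

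The proof below treats Barlet's own variation and pairing. It uses no perversity, no duality theorem for vanishing cycles or $\mathcal D$-modules, no Leray residue and no existence theorem for poles.

### 0.3. The standard hypotheses for the eigenvalue 1.

Let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ be non-constant, with $n\ge2$. Let $B$ be a small open ball centred at $0$, let $Y=B\cap f^{-1}(0)$, and let $F$ be the Milnor fibre at $0$. Cohomology has complex coefficients. We write $H^q(0)$ and $H^q_c(0)$ for the generalized eigenspaces of the monodromy $T$, for the eigenvalue 1, in $H^q(F)$ and $H^q_c(F)$.

Let $S\subset Y$ represent an analytic germ at $0$, and put $S^*=S\setminus\{0\}$. We assume:

**(H)** *For $y\in Y\setminus S$, the number 1 is not an eigenvalue of the monodromy on the reduced cohomology of the Milnor fibre $F_y$.*

The standard hypotheses of [B.05] imply (H) with $S$ a curve. We use nothing else from them.

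### 0.4. The results.

Put $\vartheta=df/f$. Consider polynomials $W=\sum_k L^kW_k$ in $L=\log f$ whose coefficients are germs along $Y$ of semi-meromorphic forms with poles in $Y$. The space $H^n_{c\cap S}(0)$ is the cohomology of those whose support meets $S$ in a compact set (see 1.2).

Let $e\in H^n_{c\cap S}(0)$ and $e'\in H^n(0)$ be represented by closed polynomials $W$ and $W'$. Barlet's canonical hermitian form is
$$\mathcal H(e,e')=\frac1{(2i\pi)^{n+1}}\,P_2\Big(\lambda=0,\int|f|^{2\lambda}\rho\,\vartheta\wedge W_0\wedge\bar\vartheta\wedge\overline{W'_0}\Big).$$
Here $P_2$ is the coefficient of $\lambda^{-2}$ in the meromorphic continuation. The function $\rho$ is smooth, has compact support, and equals 1 near $S\cap\operatorname{Supp}W$. We also put $\mathcal I(v,e')=(2i\pi)^{-n}\int_Fv\wedge\bar e'$ for $v\in H^n_c(0)$.

**0.4.1. Theorem 1.** *Under (H) there is a natural exact sequence, compatible with the monodromy,*
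$$0\to H^{n-1}(S^*)\xrightarrow{\ j\ }H^n_{c\cap S}(0)\xrightarrow{\ \widetilde{var}\ }H^n_c(0)\to H^n(S^*).$$
*The form $\mathcal H$ is well defined, and $\mathcal H(e,e')=(-1)^n\,\mathcal I(\widetilde{var}(e),e')$.*

**0.4.2. Theorem 2** (Barlet). *Assume (H) with $S$ a curve, for instance the standard hypotheses. For $n\ge3$:*

1. *$\dim H^n_{c\cap S}(0)=\dim H^n(0)$.*
2. *The variation $\widetilde{var}:H^n_{c\cap S}(0)\to H^n_c(0)$ is an isomorphism commuting with the monodromy.*
3. *The canonical hermitian form $\mathcal H:H^n_{c\cap S}(0)\times H^n(0)\to\mathbb C$ is non-degenerate.*

*For $n=2$ the map $j$ is injective, and the three assertions hold for $H^2_{c\cap S}(0)/j(H^1(S^*))$.*

The method is to work modulo smooth forms. Then $W$ can be given compact support, and the variation becomes $-\partial/\partial L$. This operator is onto, and its kernel has no cohomology in the relevant degrees.

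Several ideas have known sources:

- Lemmas 2.2 and 2.3 are a de Rham form of Sabbah's interpretation.
- The sequence (1) in 2.4 is a de Rham model of the variation triangle [K.S.90, §8.6].
- Lemma 2.1 plays the part that Alexander duality plays for isolated singularities [A.V.G.].
- The integration by parts in 3.3 is a shortened form of the one in [B.05, 7.5].

No result of [B.05] is used. The classical results we quote are listed in 1.1 and 3.1. Those of 3.1 only bound the orders of poles from above, and the same bounds are used in [B.05, §7]. We do not return to Theorems 1, 3 and 4 of that paper.

The plan is as follows.

1. Definitions and reminders.
2. The variation and its exact sequence.
3. The canonical hermitian form.
4. An application and an example to conclude.

## 1. Definitions and reminders.

**1.1.** Let $B_r$ be the open ball of radius $r$, with $B=B_\varepsilon$, and put $X_\eta=B\cap\{|f|<\eta\}$. Let $\mathcal A$ be the complex of sheaves of $C^\infty$ forms on $B$, and let $\mathcal E=\mathcal A[1/f]$. For $0<\eta\ll\varepsilon\ll1$ the following facts hold.

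**(a)** *Conic structure* [B.V.72]. The triple $(B,Y,S)$ is homeomorphic to the open cone over its trace on a sphere, by a map preserving $\|x\|$. So $Y$ is contractible. For $0<r<\varepsilon$, the inclusions $B\setminus(\bar B_r\cup Y)\subset B\setminus Y$ and $S\setminus B_r\subset S^*$ are homotopy equivalences.

**(b)** *Fibration* [Mi.68], [Lê.77]. The covering
$$\tilde X_\eta=\{(x,\zeta)\in X_\eta\times\mathbb C:\ f(x)=e^\zeta\}$$
of $X_\eta\setminus Y$ is diffeomorphic to $F\times\{\operatorname{Re}\zeta<\log\eta\}$. The diffeomorphism preserves $\zeta$, and it preserves $\|x\|$ where $\|x\|\ge\varepsilon/2$. The monodromy $T$ is the pull-back by $\zeta\mapsto\zeta+2i\pi$. Shrinking $\varepsilon$ and $\eta$ does not change the cohomology.

**(c)** The fibre $F$ is a Stein manifold of dimension $n$ with finite-dimensional cohomology. So $H^{n+1}(F)=0$ [A.F.59], and $H^{n-1}_c(F)=0$ by Poincaré duality. This duality is $T$-invariant, so $\mathcal I$ is a perfect pairing on $H^n_c(0)\times H^n(0)$.

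**(d)** *Grothendieck's theorem* [Gr.66], combined with the Dolbeault lemma. If $\iota$ is the inclusion of $B\setminus Y$ in $B$, then $\mathcal E\to\iota_*\iota^{-1}\mathcal A$ is a quasi-isomorphism. The sheaves are fine. Hence the same holds for sections over any open set, with supports in any paracompactifying family.

We use freely the basic theory of soft sheaves [Go.58].

**1.2.** We use two paracompactifying families of supports on $Y$. The family $c$ consists of the compact sets. The family $c\cap S$ consists of the closed sets that meet $S$ in a compact set. For either family $\Phi$ put
$$A_\Phi=\Gamma_\Phi(Y,\mathcal A|_Y),\qquad E_\Phi=\Gamma_\Phi(Y,\mathcal E|_Y),\qquad M_\Phi=E_\Phi[L].$$
We write $M$ when there is no support condition. The differential is extended by $dL=\vartheta$, so that
$$(dW)_0=dW_0+\vartheta\wedge W_1 .$$
The operator $\mathcal N=-\partial/\partial L$ commutes with $d$, and $T=\exp(-2i\pi\mathcal N)$ replaces $L$ by $L+2i\pi$. By definition,
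$$H^q_{c\cap S}(0)=H^q(M_{c\cap S}).$$

This agrees with [B.05, 4.3]. A column $(w_k,\dots,w_1)$ of that paper corresponds to $W=\sum_{m<k}\frac{(-L)^m}{m!}w_{k-m}$. Its differential $\delta$ becomes $d$, its transition maps $j_{k,k+k'}$ become inclusions, and $w_k=W_0$.

The next lemma is the standard comparison with the Milnor fibre. We prove it in order to have it with supports.

**1.3. Lemma.** *Let $\Psi$ be the family of all closed subsets of $X_\eta$ (resp. of those contained in some $\bar B_r$ with $r<\varepsilon$). Put $R=\Gamma_\Psi(X_\eta,\mathcal E)[L]$. Substituting $\zeta$ for $L$ and restricting to $F$ identifies $H^q(R)$ with $H^q(0)$ (resp. with $H^q_c(0)$).*

*Proof.* Let $\tilde R$ be the complex of smooth forms on $\tilde X_\eta$ whose support lies over a member of $\Psi$. The substitution embeds $R$ in $\tilde R$. By (b) and the Poincaré lemma, $H^*(\tilde R)$ is $H^*(F)$ (resp. $H^*_c(F)$).

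The operator $T-1$ is onto on the polynomials $R$. It is also onto on $\tilde R$. Indeed, write $\alpha=\alpha'+\alpha''$, with $\operatorname{Im}\zeta$ bounded above on $\operatorname{Supp}\alpha'$ and bounded below on $\operatorname{Supp}\alpha''$. Then the locally finite sum $\sum_{m\ge1}T^{-m}\alpha''-\sum_{m\ge0}T^m\alpha'$ is a preimage of $\alpha$.

The two kernels are $\Gamma_\Psi(X_\eta,\mathcal E)$ and $\Gamma_\Psi(X_\eta,\iota_*\iota^{-1}\mathcal A)$, which are quasi-isomorphic by (d). Hence $T-1$ is bijective on $H^*(\tilde R/R)$.

Now $T-1$ is locally nilpotent on $R$, and $H^*(\tilde R)$ is finite-dimensional. So the long exact sequence of the pair $R\subset\tilde R$ consists of torsion $\mathbb C[T]$-modules. It remains exact when we take $(T-1)$-primary parts. This leaves $H^*(R)$ unchanged and kills $H^*(\tilde R/R)$. ∎

**1.4. Consequences.**

1. The complex $M_c$ is the direct limit, as $\eta\to0$, of the complexes $R$ of the second kind. Hence $H^q(M_c)=H^q_c(0)$.
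2. A closed $W'\in M^n$ is defined on $X_\eta\cap B_r$, for any $r<\varepsilon$ and small enough $\eta$. So it has a class in $H^n(0)$. By the lemma, every class is obtained in this way.
3. The lemma, applied to small Milnor tubes at $y\in Y$, gives $H^q(\mathcal E_y[L])=H^q(F_y)_{=1}$. By (H), *the complex $\mathcal E[L]/\mathcal A$ is therefore exact on $Y\setminus S$.*

## 2. The variation and its exact sequence.

**2.1. Lemma.** *We have $H^q(E_c/A_c)=0$ for $q\le2n$.*

*Proof.* The sheaves $\mathcal A$ are soft, and $\mathcal E/\mathcal A$ is carried by $Y$. So
$$E_c/A_c=\Gamma_c(B,\mathcal E)/\Gamma_c(B,\mathcal A).$$
The numerator is the kernel of the surjection
$$\Gamma(B,\mathcal E)\longrightarrow\varinjlim_{r\to\varepsilon}\Gamma(B\setminus\bar B_r,\mathcal E).$$
This surjection is a quasi-isomorphism by (d) and (a), so the numerator is acyclic. Hence $H^q(E_c/A_c)=H^{q+1}_c(B)$, which is zero unless $q=2n+1$. ∎

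**2.2. Lemma.** *The map $M_c/A_c\to M_{c\cap S}/A_{c\cap S}$ is a quasi-isomorphism.*

*Proof.* On $Y$ put $\mathcal Q=\mathcal E[L]/\mathcal A$. For $k\ge1$, let $\mathcal Q_k$ be the kernel of the surjective endomorphism $\mathcal N^k$ of $\mathcal Q$. Explicitly,
$$\mathcal Q_k=(\mathcal E/\mathcal A)\oplus L\mathcal E\oplus\dots\oplus L^{k-1}\mathcal E\oplus L^k\mathcal A .$$
These sheaves are fine, and $M_\Phi/A_\Phi=\bigcup_k\Gamma_\Phi(Y,\mathcal Q_k)$.

Since $\mathcal Q$ is exact off $S$ by 1.4, so is $\mathcal Q_k$. Its cohomology sheaves $h^q$ are thus carried by $S$. The cohomology of $\Gamma_\Phi(Y,\mathcal Q_k)$ is the abutment of a spectral sequence with $E_2^{p,q}=H^p_\Phi(Y,h^q)$. Both families cut out on $S$ its compact subsets, so this group is $H^p_c(S,h^q)$ in both cases. The lemma follows on passing to the limit in $k$. ∎

**2.3. Lemma.** *For $q\ge2$ we have $H^q(A_{c\cap S})=H^{q-1}(S^*)$.*

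*Proof.* By softness there is an exact sequence
$$0\to A_{c\cap S}\to\Gamma(Y,\mathcal A)\to\varinjlim_{r\to\varepsilon}\Gamma(S\setminus B_r,\mathcal A)\to0 .$$
By (a), the middle term has the cohomology of a point, and the last term has that of $S^*$. ∎

The isomorphism sends a closed form $\varphi$, defined near $S^*$, to $d\chi\wedge\varphi$. Here $\chi$ is supported where $\varphi$ is defined and equals 1 near $S\setminus B_r$. We let $j$ be the resulting map $H^{n-1}(S^*)\to H^n_{c\cap S}(0)$. For $n=2$ it is the map $j$ of [B.05].

**2.4. The exact sequence of Theorem 1.** Differentiating polynomials gives an exact sequence of complexes
$$0\to E_c/A_c\to M_c/A_c\xrightarrow{\ \mathcal N\ }M_c\to0.\tag{1}$$
By Lemmas 2.1 and 2.2 we obtain, for $q\le2n-1$, isomorphisms
$$H^q(M_{c\cap S}/A_{c\cap S})\xleftarrow{\ \sim\ }H^q(M_c/A_c)\xrightarrow[\ \sim\ ]{\mathcal N}H^q_c(0).$$
Insert them in the long exact sequence of the pair $A_{c\cap S}\subset M_{c\cap S}$, and use Lemma 2.3. This gives the exact sequence
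$$H^{n-1}_c(0)\to H^{n-1}(S^*)\xrightarrow{\ j\ }H^n_{c\cap S}(0)\xrightarrow{\ \widetilde{var}\ }H^n_c(0)\to H^n(S^*),$$
which defines $\widetilde{var}$. The first term is zero by (c). No choice has been made, and all the maps commute with $T$, which acts trivially on $H^*(S^*)$. This proves the first assertion of Theorem 1. ∎

Concretely, Lemma 2.2 lets us write a closed $W\in M^n_{c\cap S}$ as
$$W=U+a+dC,\qquad U\in M^n_c,\quad a\in A^n_{c\cap S},\quad C\in M^{n-1}_{c\cap S}.\tag{2}$$
For any such decomposition, $dU=-da$ is smooth and $\widetilde{var}[W]=[\mathcal NU]$.

**2.5. Remark.** We check that this is Barlet's variation. The construction of [B.05, 6.1] starts from a $\xi$, vanishing near $S$, such that $v=\mathcal NW-d\xi$ has compact support. Let $\Xi$ be the polynomial without constant term such that $\mathcal N\Xi=\xi$.

Outside a compact set, $W-d\Xi$ does not involve $L$. Barlet writes it there as $\vartheta\wedge\beta+\omega+d\alpha$, where $\beta$ and $\omega$ are smooth and closed, and all three forms vanish near $S$. If $\sigma$ is a cut-off function equal to 1 on a large compact set, then (2) holds with
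$$a=(1-\sigma)\omega,\qquad C=\Xi+(1-\sigma)(L\beta+\alpha).$$
This gives $\mathcal NU=v-d\sigma\wedge\beta$, which is the cocycle of [B.05, 2.4]. In [B.05, 6.1] the class is also divided by $2i\pi$, and the last term is printed with a plus sign, apparently a misprint.

The other normalization used there, $var[W]=[(T-1)U]$, differs from $\widetilde{var}$ by the invertible operator $(e^{-2i\pi\mathcal N}-1)/\mathcal N$. Theorem 2 holds equally for it.

## 3. The canonical hermitian form.

**3.1.** Let $b$ be the Bernstein polynomial of $f$ at a point $y\in Y$. Near $y$ we have $b(\lambda)f^\lambda=D(\lambda)f^{\lambda+1}$, where $D(\lambda)$ is a holomorphic differential operator, polynomial in $\lambda$. We quote two facts.

- The roots of $b$ are negative rational numbers [K.76].
- If 1 is not an eigenvalue of the monodromy on the reduced cohomology of the Milnor fibres at all points of $Y$ near $y$, then $b(\lambda)/(\lambda+1)$ has no integer root ([Sai.94]; see also [T.09, Theorem 1.2]).

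**Lemma.** *Let $\varphi$ be a test form of top degree on $B$, and let $p,q\ge0$ be integers. Then $\int|f|^{2\lambda}f^{-p}\bar f^{-q}\varphi$ extends meromorphically. At $\lambda=0$ it has no pole if $p=0$. It has at most a simple pole there if $\operatorname{Supp}\varphi\cap S=\emptyset$.*

*Proof.* By a partition of unity, we may assume that $\varphi$ is supported near a point $y\in Y$, with $y\notin S$ in the last case. For $\operatorname{Re}\lambda\gg0$, iterate the Bernstein identity and integrate by parts. The integral becomes
$$\prod_{m=-p}^{q}b(\lambda+m)^{-1}\int|f|^{2\lambda}f^{q+1}\bar f^{-q}\varphi_\lambda ,$$
where $\varphi_\lambda$ is a test form, polynomial in $\lambda$. The last integral is holomorphic for $\operatorname{Re}\lambda>-1/2$. The two facts above give the two bounds at $0$, and taking $q$ large gives the continuation to $\mathbb C$. ∎

**3.2.** Fix a closed $W'\in M^n$ and put $\Omega=\bar\vartheta\wedge\overline{W'_0}$. This form is closed, because $dW'_0=-\vartheta\wedge W'_1$.

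For $u\in E_c^{n+1}$ and $m\ge1$, let $P_m(u)$ be the coefficient of $\lambda^{-m}$ at $0$ in $\int|f|^{2\lambda}u\wedge\Omega$. Here $u$ is extended with compact support. Changing the extension only adds an entire function. We have four rules.

1. $P_m(u)=0$ if $u$ is smooth.
2. $P_2(u)=0$ if $\operatorname{Supp}u\cap S=\emptyset$.
3. $P_{m+1}(\vartheta\wedge u)=-P_m(du)$ for $u\in E_c^n$.
4. $P_m(\vartheta\wedge du)=0$ for $u\in E_c^{n-1}$.

Rules 1 and 2 restate the lemma. Rule 3 is Stokes' formula, for $\operatorname{Re}\lambda\gg0$, applied to
$$d(|f|^{2\lambda}u\wedge\Omega)=|f|^{2\lambda}(\lambda\,\vartheta\wedge u+du)\wedge\Omega .$$
Rule 4 is rule 3 applied to $\vartheta\wedge u$.

**3.3. Proposition.** *Let $W$ be closed and decomposed as in (2). Put $V=\mathcal NU$, and let $\rho$ be as in 0.4. Then*
$$P_2(\rho\,\vartheta\wedge W_0)=(-1)^n\,2i\pi\int_FV\wedge\overline{W'} .$$

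*Proof.* By rule 2, the left side does not depend on $\rho$. Take $\rho=1$ near $\operatorname{Supp}U$ and near the compact set $S\cap(\operatorname{Supp}a\cup\operatorname{Supp}C)$. Then
$$\rho\,\vartheta\wedge W_0=\vartheta\wedge U_0+\vartheta\wedge\rho a+\vartheta\wedge d(\rho C_0)-\vartheta\wedge d\rho\wedge C_0 .$$
The functional $P_2$ kills the second term by rules 3 and 1, the third by rule 4, and the fourth by rule 2. Moreover $dU_0-\vartheta\wedge V_0=(dU)_0$ is smooth. So rules 3 and 1 give
$$P_2(\rho\,\vartheta\wedge W_0)=P_2(\vartheta\wedge U_0)=-P_1(dU_0)=-P_1(\vartheta\wedge V_0).\tag{3}$$

It remains to compute this residue. Taylor's formula gives $V_0=\sum_k\frac{L^k}{k!}\mathcal N^kV$, and likewise for $W'_0$. The forms $\mathcal N^kV\wedge\overline{\mathcal N^lW'}$ are closed on $\tilde X_\eta$, with support over some $\bar B_r$. Their integrals over the fibres therefore do not depend on $\zeta$. Hence
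$$g(s)=\int_{f=s}V_0\wedge\overline{W'_0},\qquad s=e^\zeta,$$
is a polynomial in $\zeta,\bar\zeta$ with constant term $\gamma=\int_FV\wedge\overline{W'}$. It is invariant under $\zeta\mapsto\zeta+2i\pi$, so it is a polynomial in $\log|s|$ with the same constant term.

By Fubini's theorem, up to an entire function,
$$\int|f|^{2\lambda}\vartheta\wedge V_0\wedge\Omega=(-1)^n\int_{|s|<1}|s|^{2\lambda}g(s)\,\frac{ds\wedge d\bar s}{|s|^2}.$$
Now $\int_{|s|<1}|s|^{2\lambda-2}ds\wedge d\bar s=-2i\pi/\lambda$. The positive powers of $\log|s|$ give derivatives of this function, and these have no residue. So $P_1(\vartheta\wedge V_0)=(-1)^{n+1}2i\pi\gamma$, and (3) concludes the proof. ∎

**3.4. End of the proof of Theorem 1.** Dividing by $(2i\pi)^{n+1}$, we obtain
$$\mathcal H(e,e')=(-1)^n\,\mathcal I(\widetilde{var}(e),e').$$
The right side depends only on $e$ and $e'$, so $\mathcal H$ is well defined. ∎

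The formula also shows that $\mathcal H$ is sesquilinear and $T$-invariant. It has hermitian symmetry when both arguments come from $H^n_{c\cap S}(0)$. To see this, take one real $\rho$ for both. Exchanging two $(n+1)$-forms and conjugating $(2i\pi)^{n+1}$ each produce the sign $(-1)^{n+1}$.

**3.5. Proof of Theorem 2.** When $S$ is a curve, $S^*$ has the homotopy type of a disjoint union of circles. So $H^n(S^*)=0$, and Theorem 1 gives a monodromic isomorphism
$$\widetilde{var}:\ H^n_{c\cap S}(0)\big/j(H^{n-1}(S^*))\xrightarrow{\ \sim\ }H^n_c(0),$$
with $j$ injective. For $n\ge3$ we also have $H^{n-1}(S^*)=0$. This proves assertion 2 for every $n\ge2$.

By 3.4, this isomorphism carries $\mathcal H$ to $(-1)^n\mathcal I$, which is a perfect pairing by (c). Assertions 1 and 3 follow. ∎

## 4. An application and an example to conclude.

**4.1. Corollary.** *Assume (H) with $\dim S=p$. If $2p<n$, the three assertions of Theorem 2 hold. If $2p=n$, they hold for the quotient by $j(H^{n-1}(S^*))$.*

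*Proof.* The space $S^*$ retracts onto the link of $S$, which has real dimension at most $2p-1$. The argument of 3.5 therefore applies. ∎

**4.2. Example.** Let $f=xyz$, so that $n=2$ and $S$ is the union of the three axes. The space $H^2(0)$ is spanned by $W'=\frac{dz}z\wedge\frac{dy}y$. By Theorem 1, $\dim H^2_{c\cap S}(0)=3+1=4$.

Let $\chi(t)$ be a smooth function of $|t|$, equal to $0$ for $|t|\le\varepsilon/4$ and to $1$ for $|t|\ge\varepsilon/2$. Write $\chi_x=\chi(x)$, and similarly for $y$ and $z$. The closed form $W=d\chi_z\wedge\frac{dy}y$ has the decomposition (2) with
$$C=-L\chi_x\,d\chi_z,\qquad a=d\chi_z\wedge\Big(\chi_y\frac{dy}y-\chi_x\frac{dx}x-\chi_x\frac{dz}z\Big),$$
$$U=d\chi_z\wedge\Big((1-\chi_x-\chi_y)\frac{dy}y-L\,d\chi_x\Big).$$
So $\widetilde{var}[W]=[d\chi_z\wedge d\chi_x]$. On $F$ we have $W'=-\frac{dz}z\wedge\frac{dx}x$, and $\int_{\mathbb C}d\chi\wedge d\bar t/\bar t=-2i\pi$. It follows that $\mathcal I(\widetilde{var}[W],[W'])=1$.

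The integral defining $\mathcal H$ can also be computed directly, by separating the variables. Its leading term is $-(-2i\pi/\lambda)^2(-2i\pi)=(2i\pi)^3/\lambda^2$. Thus $\mathcal H([W],[W'])=1$, in agreement with Theorem 1.
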